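\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newcommand{\eps}{\varepsilon}
\newcommand{\C}{\mathcal C}
\newcommand{\E}{\mathbb E}
\newcommand{\Er}{\mathcal E}
\newcommand{\ket}[1]{|#1\rangle}
\DeclareMathOperator{\cor}{cor}
\DeclareMathOperator{\sgn}{sgn}

\title{\scshape IGO-C: A Query-Optimal Committee Architecture for Inductive Grover Oracularization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Abstract}
We introduce the inductive Grover oracular committee (IGO-C), a search oracle formed by a majority vote of trained classifiers, and determine the cost of training it. Suppose the unknown verifier lies in a class of VC dimension $d$, and examples are produced by a unitary that can also be inverted. The committee reaches error $\eps$ with confidence $1-\delta$ after $O((d+\log(1/\delta))/\sqrt\eps)$ calls. This removes a factor $\log^9(1/\eps)$ from the best known bound, and we prove it optimal in all three parameters. For fixed $\delta$, nine voters suffice. Consequently, an oracle for a fresh database of $N$ entries takes $\Theta(d\sqrt N)$ calls to train and $\Theta(\sqrt N)$ lookups to use. We also locate the limits of the speed-up. If the output must be a single member of the class, or if no member need fit the data, there are classes for which quantum training saves at most a logarithmic factor over classical training.

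\tableofcontents

\section{Introduction}
Grover's algorithm needs a circuit that recognizes solutions. Hasan \cite{hasan} proposed learning this circuit from labelled examples, using a quantum neural network (the IGO-QNN), in order to speed up search when no verifier is known. That proposal gives no bound on the accuracy of the learned oracle or on the cost of training it. These matter because an oracle that searches $N$ entries for a rare hit needs error of order $1/N$. The best general training bound is due to Salmon, Strelchuk and Gur \cite{ssg}. Given the unitary that prepares the examples and its inverse, they learn a class of VC dimension $d$ with $O((d+\log(1/\delta))\log^9(1/\eps)/\sqrt\eps)$ calls, and they ask for the tight bound. We show that it is
\[
\Theta\!\left(\frac{d+\log(1/\delta)}{\sqrt\eps}\right)
\]
(Theorems~\ref{thm:upper} and~\ref{thm:lower}). Our learner, the inductive Grover oracular committee (IGO-C), replaces the single network by a small majority vote. We then show that, in general, the vote cannot be dispensed with, and neither can the assumption that the class contains the verifier (Theorem~\ref{thm:limits}). The latter result answers a question left open by Isogai, Yoshida and Murao \cite{iym}.

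The paper first reviews classical learning, the quantum access model, Grover's search and related works, which together motivate the construction. It then describes the architecture, the propagation of errors through its layers, and its training. After the lower bounds, it closes with the application to search (Theorem~\ref{thm:search}).

\section{Background}
\subsection{Classical Learning}
Let $X$ be a finite set and $\C\subseteq\{0,1\}^X$ a known class, such as the functions computed by a fixed network as its parameters vary. Its VC dimension $d\ge1$ is the largest size of a subset of $X$ on which $\C$ realizes every labelling. Such a subset is called shattered. An unknown verifier $c\in\C$ labels points drawn from an unknown distribution $D$. For $h:X\to\{0,1\}$ put $\Er(h)=\{x:h(x)\ne c(x)\}$, and call $D(\Er(h))$ the error of $h$.

An $(\eps,\delta)$-learner outputs, for every $c$ and $D$, a hypothesis of error at most $\eps$ with probability at least $1-\delta$. It is \emph{proper} if its output always lies in $\C$. An \emph{agnostic} learner faces an arbitrary joint distribution of points and labels, and must come within $\eps$ of the least error attained in $\C$.

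A \emph{fit} to a set of examples is any member of $\C$ that labels all of them correctly. We use the following theorem of Blumer et al.\ \cite{behw}.

\begin{fact}\label{fact:vc}
There is an absolute constant $\kappa\ge1$ with the following property. Let $\gamma,\beta\in(0,1)$, and draw at least $\kappa\gamma^{-1}(d\ln(2/\gamma)+\ln(2/\beta))$ independent points from any distribution, labelled by $c$. With probability at least $1-\beta$, every fit to them has error at most $\gamma$ under that distribution.
\end{fact}

\subsection{Quantum Access to Examples}
Following \cite{ssg}, the learner is given a unitary $Q$ with
\[
Q\ket0=\sum_{x}\sqrt{D(x)}\,\ket{x,c(x)},
\]
and must succeed for every such $Q$. In the agnostic case the state is $\sum_{x,y}\sqrt{D(x,y)}\ket{x,y}$. A \emph{call} is one use of $Q$ or $Q^\dagger$, possibly controlled. We count calls in the worst case, and other computation is free. Our upper bounds remain valid if each $\ket{x,c(x)}$ carries an unknown auxiliary state. Our lower bounds do not need such states.

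\subsection{Grover's Unstructured Search}
Call $A\subseteq X$ \emph{recognizable} if the learner can decide whether $x\in A$ from the pair $(x,c(x))$. Grover's algorithm samples from such a set, as in \cite{ssg}.

\begin{fact}\label{fact:grover}
For a recognizable $A$ and an integer $\ell\ge1$, there is an \emph{attempt of length $\ell$} that makes at most $2\ell$ calls and returns either nothing or a labelled example. Conditioned on being returned, the example has distribution $D(\cdot\mid A)$. If $D(A)\ge\ell^{-2}$, an example is returned with probability at least $1/4$.
\end{fact}

\begin{proof}
Append a qubit in state $\ket+$ to $Q\ket0$, and mark the outcomes in which $x\in A$ and this qubit is $1$. The marked weight is $\sin^2\theta=D(A)/2$, so $\sin2\theta\ge\sqrt{D(A)}$. Apply a uniformly random number of Grover iterations from $\{0,\dots,\ell-1\}$, measure, and return the example if it is marked. The iterations only rescale the marked component, which gives the conditional distribution. By \cite[Lemma 2]{bbht}, the success probability is $\frac12-\frac{\sin4\ell\theta}{4\ell\sin2\theta}$. This is at least $1/4$ when $\ell\sin2\theta\ge1$.
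\end{proof}

\subsection{Related Works}
With classical examples, the optimal cost of learning is $\Theta((d+\log(1/\delta))/\eps)$ \cite{behw,hanneke}. Neither copies of $Q\ket0$ \cite{adw} nor calls to $Q$ without $Q^\dagger$ \cite{iym} improve on it. Proper learning from copies is treated in \cite{ns}.

With both $Q$ and $Q^\dagger$, the upper bound of \cite{ssg} comes from simulating a boosting algorithm of G\l uch and Urbanke \cite{gu}, which uses random counterexamples. The same paper proves a lower bound of $\Omega(d/\sqrt\eps)$. The recent work \cite{iym} lists these as the best known bounds. It also leaves open whether inverse access improves the agnostic rate $1/\eps^2$ while keeping a favorable dependence on $d$.

Zanger \cite[Theorem 4]{zanger} states an agnostic bound of $O((\log|\C|+\log(1/\delta))/\eps)$ calls. The proof there runs a separate amplitude estimation of that length for each hypothesis, so the total number of calls it supports is $|\C|$ times larger. Theorem~\ref{thm:limits}(b) shows that the smaller expression cannot bound the total.

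Our learner borrows three classical ideas. Training on filtered examples is due to Schapire \cite{schapire}, and grouping points by their number of mistakes is due to Freund \cite{freund}. Simon \cite{simon} and Hanneke \cite{hanneke} analyze majority votes by applying Fact~\ref{fact:vc} inside error regions. What we add is a layered schedule under which the Grover costs form a convergent series.

\subsection{Motivation}
The simulation in \cite{ssg} spends order $1/\sqrt\eps$ calls on every counterexample. An optimal learner can pay that price only $O(d+\log(1/\delta))$ times, but it can afford many more examples from regions of larger mass. We therefore sort points into layers by how often the committee has mislabelled them. Layers with many mistakes have small mass and are expensive, so they are sampled rarely, and their examples are reused in all later fits. Layers with few mistakes are cheaper and are sampled often.

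\section{Model Architecture}
\subsection{Grover Filters}
The basic unit collects examples that force every later fit to be accurate on a given region. It needs only an upper bound on the mass of the region.

\begin{lemma}\label{lem:filter}
Let $A$ be recognizable, $0<\alpha\le p\le1$ and $\beta\in(0,1)$. There is a procedure $\mathrm{Filter}(A,p,\alpha,\beta)$ that returns a set of labelled examples and always makes
\[
O\!\left(\frac{\sqrt p}{\alpha}\Big(d\ln\frac{4p}{\alpha}+\ln\frac4\beta\Big)\right)
\]
calls. If $D(A)\le p$, then with probability at least $1-\beta$ every fit $h$ to these examples satisfies $D(A\cap\Er(h))\le\alpha$.
\end{lemma}

\begin{proof}
For each $u\in\{\alpha,2\alpha,4\alpha,\dots\}$ with $u\le p$, put
\[
n_u=\Big\lceil\frac{2\kappa u}{\alpha}\Big(d\ln\frac{4u}{\alpha}+\ln\frac4\beta\Big)\Big\rceil,
\]
and make $16n_u$ independent attempts of length $\lceil u^{-1/2}\rceil$. Return all examples found. Scale $u$ costs at most $64n_u/\sqrt u$ calls. Since $\sum_u\sqrt u=O(\sqrt p)$, the stated cost follows.

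If $D(A)\le\alpha$, the conclusion is automatic. Otherwise one of the scales satisfies $u<D(A)\le2u$. Each attempt at that scale succeeds with probability at least $1/4$. By the Chernoff bound, fewer than $n_u$ succeed with probability at most $e^{-9n_u/8}\le\beta/2$. Given which attempts succeed, their examples are independent draws from $D(\cdot\mid A)$. Apply Fact~\ref{fact:vc} with $\gamma=\alpha/(2u)$ and failure probability $\beta/2$. Every fit then has $D(A\cap\Er(h))\le\gamma D(A)\le\alpha$.
\end{proof}

\subsection{Committee Layers}
A \emph{schedule} consists of a number of rounds $R$, integer periods $b_1,\dots,b_J\in[1,R]$, and masses $0<p_0\le p_1\le\dots\le p_J=1$. Define
\[
\tau_j=2\sum_{i=j+1}^J b_i\quad(0\le j\le J),\qquad w_j=\frac R{b_j}\quad(1\le j\le J).
\]
The committee $h_1,\dots,h_R\in\C$ gains one member per round. Let $M_t(x)$ be the number of hypotheses among $h_1,\dots,h_t$ that mislabel $x$. Layer $j$ at time $t$ is
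\[
A_{j,t}=\{x:M_t(x)\ge\tau_j\}.
\]
This set is recognizable at time $t$, and it can only grow with $t$. Since $\tau_J=0$, we have $A_{J,t}=X$.

Start with an empty training set $\mathcal S$. For $t=0,\dots,R-1$, do the following.
\begin{enumerate}
\item For each $j\in\{1,\dots,J\}$ such that $b_j$ divides $t$, add to $\mathcal S$ the output of
\[
\mathrm{Filter}\Big(A_{j,t},\ p_j,\ \frac{p_{j-1}}{w_j},\ \frac{\delta}{2^{j+1}w_j}\Big).
\]
\item Let $h_{t+1}$ be any fit to $\mathcal S$. One exists because $c\in\C$.
\end{enumerate}

\subsection{Error Propagation Behavior}
To move from layer $j$ into layer $j-1$, a point must be mislabelled $2b_j$ more times. Fewer than half of those mistakes can occur before layer $j$ is filtered again. This limits the mass that can pass between layers.

\begin{lemma}\label{lem:layers}
With probability at least $1-\delta$, we have $D(A_{j,R})\le p_j$ for all $0\le j\le J$. The number of calls is always $O((d+\log(1/\delta))\,\Gamma)$, where
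\[
\Gamma=\sum_{j=1}^J w_j^2\,\frac{\sqrt{p_j}}{p_{j-1}}\Big(j+\ln\frac{w_jp_j}{p_{j-1}}\Big).
\]
\end{lemma}

\begin{proof}
Layer $j$ is filtered $\lceil w_j\rceil\le2w_j$ times, so the cost follows from Lemma~\ref{lem:filter}.

Call a run of Filter bad if its hypothesis $D(A)\le p$ holds but its conclusion fails. Conditioned on the history before a run, its set $A$ is fixed and Lemma~\ref{lem:filter} applies. Some run is therefore bad with probability at most $\sum_j2w_j\cdot\delta/(2^{j+1}w_j)\le\delta$. Assume that none is.

We use downward induction on $j$. The case $j=J$ is trivial. Suppose $D(A_{j,R})\le p_j$ for some $j\ge1$. As $A_{j,t}\subseteq A_{j,R}$, every run at layer $j$ met its hypothesis, and so met its conclusion. For $1\le t\le R$, let $\rho(t)$ be the largest multiple of $b_j$ that is less than $t$. The hypothesis $h_t$ fits the examples collected at time $\rho(t)$, so
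\[
D\big(A_{j,\rho(t)}\cap\Er(h_t)\big)\le p_{j-1}/w_j.
\]
Let $Y(x)$ count the rounds $t$ with $x\in A_{j,\rho(t)}\cap\Er(h_t)$. Summing over $t$ gives $\E_{x\sim D}Y(x)\le b_jp_{j-1}$.

Now take $x\in A_{j-1,R}$, so that $M_R(x)\ge\tau_j+2b_j$. Let $t_0\ge0$ be the first time at which $M_{t_0}(x)=\tau_j$. Let $t_1$ be the least multiple of $b_j$ with $t_1\ge t_0$. Since $t_1-t_0<b_j$, at least $b_j$ of the mistakes on $x$ occur in rounds $t>t_1$. Each such round has $\rho(t)\ge t_1\ge t_0$, and hence $x\in A_{j,\rho(t)}$. Thus $Y(x)\ge b_j$. Markov's inequality gives $D(A_{j-1,R})\le p_{j-1}$.
\end{proof}

\subsection{Model Training}
It remains to choose schedules with $\Gamma=O(1/\sqrt\eps)$.

\begin{theorem}\label{thm:upper}
Let $\C$ have VC dimension $d\ge1$, and let $\eps,\delta\in(0,1/2]$. Each of the following can be produced, with probability at least $1-\delta$, using $O((d+\log(1/\delta))/\sqrt\eps)$ calls:
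\begin{enumerate}
\item[(a)] a list of $O(\log\log(4/\eps))$ members of $\C$ whose majority vote has error at most $\eps$;
\item[(b)] a list of members of $\C$ such that the majority vote of nine independent uniform draws from it has expected error at most $\eps$.
\end{enumerate}
The implied constants are absolute.
\end{theorem}

\begin{proof}
(a) Put $p_j=\min\{1,\eps\,2^{(3/2)^j-1}\}$, and let $J$ be the least index with $p_J=1$. Then $p_0=\eps$ and $1\le J=O(\log\log(4/\eps))$. Take
\[
b_j=\lceil J/2^j\rceil,\qquad R=8J+1.
\]
We have $\tau_0\le4J$. Every point mislabelled by the majority of $h_1,\dots,h_R$ therefore lies in $A_{0,R}$. On the event of Lemma~\ref{lem:layers}, this set has mass at most $\eps$.

For the cost, write $\lambda_j=(3/2)^{j-1}$. For $1\le j\le J$ we have $p_{j-1}=\eps2^{\lambda_j-1}$ and $p_j\le\eps2^{3\lambda_j/2-1}$. Hence
\[
w_j\le9\cdot2^j,\qquad \frac{p_j}{p_{j-1}}\le2^{\lambda_j/2},\qquad
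\frac{\sqrt{p_j}}{p_{j-1}}\le\sqrt{\frac2\eps}\;2^{-\lambda_j/4}.
\]
It follows that $\Gamma=O\big(\eps^{-1/2}\sum_{j\ge1}4^j(j+\lambda_j)2^{-\lambda_j/4}\big)$. The last factor decays doubly exponentially, so the series converges.

(b) Put $\eps'=10^{-4}\eps$ and $p_j=\min\{1,\eps'2^{9j/2}\}$, and again let $J$ be the least index with $p_J=1$. Take $b_j=2^{J-j}$ and $R=2^{J+1}$. Then $w_j=2^{j+1}$ and $\sqrt{p_j}/p_{j-1}=O(\eps^{-1/2}2^{-9j/4})$, so
\[
\Gamma=O\Big(\eps^{-1/2}\sum_{j\ge1}j\,2^{-j/4}\Big)=O(\eps^{-1/2}).
\]
Let $\mu(x)=M_R(x)/R$. Since $\tau_j<2^{-j}R$, on the event of Lemma~\ref{lem:layers} we have $D(\mu>2^{-j})\le\eps'2^{9j/2}$ for $j\le J$. For $j>J$ this bound is trivial. The majority of nine draws mislabels $x$ with probability at most $\binom95\mu(x)^5$. Its expected error is therefore at most
\[
126\sum_{j\ge1}2^{-5(j-1)}\eps'2^{9j/2}=126\cdot32\,(1+\sqrt2)\,\eps'<\eps.\qedhere
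\]
\end{proof}

For fixed $\delta$, apply (b) with parameters $(\eps\delta/2,\delta/2)$ and use Markov's inequality. This gives an $(\eps,\delta)$-learner that makes $O(d/\sqrt\eps)$ calls and outputs a vote of nine members of $\C$.

\section{Model Optimality}
Throughout this section, measurements are deferred to the end of an algorithm.

\subsection{Dimension \& Confidence}
\begin{theorem}\label{thm:lower}
Let $\C$ be any class of VC dimension $d\ge2$, and let $\eps,\delta\in(0,1/16]$. Every $(\eps,\delta)$-learner for $\C$ makes $\Omega((d+\log(1/\delta))/\sqrt\eps)$ calls.
\end{theorem}

The term $d/\sqrt\eps$ is due to \cite{ssg}. We reprove it by the adversary method \cite{ambainis}, in a form that also applies to search.

Let $x_0,\dots,x_r$ be shattered. For $z\in\{0,1\}^r$, let $O_z$ map $\ket{x_i,b}$ to $\ket{x_i,b\oplus z_i}$ for $i\ge1$ and fix all other basis states. Let $V$ rotate $\ket{x_0,0}$ toward $r^{-1/2}\sum_{i\ge1}\ket{x_i,0}$ by an angle $\theta$, and act as the identity off that plane. Identify $\ket0$ with $\ket{x_0,0}$ and put $Q_z=O_zVO_z$. For $\theta\in(0,\pi/2]$, this is a valid example oracle for
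\begin{equation}\label{eq:hard}
D(x_0)=\cos^2\theta,\quad c(x_0)=0,\qquad D(x_i)=\frac{\sin^2\theta}{r},\quad c(x_i)=z_i\quad(i\ge1).
\end{equation}

\begin{lemma}\label{lem:adversary}
Suppose an algorithm makes $T$ calls to $Q_z$, and for each $i$ some measurement of its final state guesses $z_i$. If the error probability, averaged over uniform $z$ and $i$, is at most $1/8$, then $T\ge r/(14\theta)$.
\end{lemma}

\begin{proof}
Let $\psi_z$ be the current state, and let $z^i$ be $z$ with bit $i$ flipped. The quantity $W=\E_z\sum_i|\langle\psi_z,\psi_{z^i}\rangle|$ starts at $r$. Two states that a measurement identifies with error probabilities $\eta,\eta'$ have overlap at most $\sqrt\eta+\sqrt{\eta'}$. By concavity, $W\le2r/\sqrt8$ at the end. Only calls can change $W$.

Let $\Pi_i$ project onto the span of $\ket{x_i,0}$ and $\ket{x_i,1}$, and put $\Delta=V-1$. Then $\|\Pi_i\Delta\|$ and $\|\Delta\Pi_i\|$ are at most $\theta/\sqrt r$. The operator $F=O_{z^i}-O_z$ satisfies $F=\Pi_iF\Pi_i$ and $\|F\|\le2$, and
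\[
Q_{z^i}-Q_z=F\Delta O_{z^i}+O_z\Delta F.
\]
One call therefore changes $\langle\psi_z,\psi_{z^i}\rangle$ by at most
\[
|\langle Q_z\psi_z,(Q_{z^i}-Q_z)\psi_{z^i}\rangle|
\le\frac{2\theta}{\sqrt r}\big(\|\Pi_iQ_z\psi_z\|+\|\Pi_i\psi_{z^i}\|\big).
\]
Every unit vector $\psi$ has $\sum_i\|\Pi_i\psi\|\le\sqrt r$, and $z^i$ is uniform when $z$ is. So a call changes $W$ by at most $4\theta$. Inverse and controlled calls obey the same bound, with $\Delta$ replaced by $\Delta^\dagger$ or tensored with the control projector. Hence $4\theta T\ge(1-1/\sqrt2)r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let the learner make $T$ calls. Take $r=d-1$ and $\sin^2\theta=16\eps$. A hypothesis of error at most $\eps$ mislabels at most $r/16$ of $x_1,\dots,x_r$. The guess $h(x_i)$ thus has average error at most $1/16+\delta\le1/8$, and Lemma~\ref{lem:adversary} gives $T=\Omega(d/\sqrt\eps)$.

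For the confidence term we use polynomials, in the spirit of the small-error search bound of \cite{bcwz}. Take $r=1$ and let $\theta$ vary. For $z\in\{0,1\}$, the function $\varphi_z(\theta)=\Pr[h(x_1)\ne z]$ is a trigonometric polynomial of degree at most $2T$, with values in $[0,1]$ for all real $\theta$. At $\theta=0$ the two oracles coincide, so one of these functions, say $\varphi$, has $\varphi(0)\ge1/2$. Put $\theta_0=\arcsin\sqrt{2\eps}\le\pi/4$. On $[\theta_0,2\theta_0]$ we have $D(x_1)>\eps$, and so $\varphi\le\delta$.

Let $k=\lfloor\ln(1/\delta)/\ln(4e)\rfloor\ge1$, and interpolate $\varphi$ at the nodes $\theta_0(1+i/k)$ for $0\le i<k$. The absolute values of the Lagrange basis polynomials at $0$ sum to at most
\[
\sum_{i=0}^{k-1}\frac{(2k)^{k-1}}{i!\,(k-1-i)!}=\frac{(4k)^{k-1}}{(k-1)!}\le\frac{(4e)^k}4.
\]
The interpolant is therefore at most $\delta(4e)^k/4\le1/4$ at $0$. Bernstein's inequality gives $|\varphi^{(k)}|\le(2T)^k$, so the interpolation error at $0$ is at most $(2T)^k(2\theta_0)^k/k!\le(4eT\theta_0/k)^k$. This error is at least $1/4$. Hence $T\ge k/(16e\theta_0)=\Omega(\log(1/\delta)/\sqrt\eps)$.
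\end{proof}

\subsection{Single Networks \& Agnostic Data}
Theorem~\ref{thm:upper} outputs a vote and assumes $c\in\C$. We now show that both features are needed. For comparison, a union bound shows that a class with at most $2^d$ members can be learned properly from $O(d/\eps)$ classical examples, and agnostically from $O(d/\eps^2)$.

\begin{theorem}\label{thm:limits}
There are absolute constants $\eps_0,K>0$ such that the following holds for every $\eps\in(0,\eps_0]$ and every integer $d\ge K\log_2^2(1/\eps)$. There are classes $\C_1,\C_2$, each with at most $2^d$ members and hence of VC dimension at most $d$, such that
\begin{enumerate}
\item[(a)] every proper $(\eps,1/4)$-learner for $\C_1$ makes $\Omega\big(\frac{d}{\eps\log(d/\eps)}\big)$ calls;
\item[(b)] every agnostic $(\eps,1/4)$-learner for $\C_2$, proper or not, makes $\Omega\big(\frac{d}{\eps^2\log(d/\eps)}\big)$ calls.
\end{enumerate}
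\end{theorem}

Taking $d=\lceil K\log_2^2(1/\eps)\rceil$ rules out, for every $\eta>0$, a general proper learner with $\mathrm{poly}(d)\,\eps^{-1+\eta}$ calls and a general agnostic learner with $\mathrm{poly}(d)\,\eps^{-2+\eta}$ calls.

Both parts rest on the difficulty of detecting a pattern planted in a string $s\in\{\pm1\}^n$. A \emph{query} to $s$ is the operator $\Phi_s=P_0+\sum_is_iP_i$, where $P_0,\dots,P_n$ are orthogonal projectors summing to the identity. This includes the usual bit query and its controlled form. Write $s^S=\prod_{i\in S}s_i$. The next proof uses the polynomial method \cite{bbcmw}. Tracking the Fourier support of the state follows Zhandry \cite{zhandry}, and hiding a certificate behind limited independence follows Belovs and \v Spalek \cite{bs}.

\begin{lemma}\label{lem:plant}
Let $k\ge1$, and let $I\subseteq[n]$ be a random set with $\Pr[S\subseteq I]\le p^k$ whenever $|S|=k$. Given $I$, let a \emph{planted} string be $2k$-wise independent and unbiased on $I$, and independently uniform outside $I$. For every $T$-query algorithm, the acceptance probabilities on planted and uniform strings differ by at most $4T(eTp/k)^{k/2}$.
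\end{lemma}

\begin{proof}
The state after $t$ queries is $\psi_t(s)=U_t\Phi_s\psi_{t-1}(s)$, where $\psi_0$ and the unitaries $U_t$ are fixed. Thus $\psi_t(s)=\sum_{|S|\le t}s^Sv_{t,S}$ for vectors $v_{t,S}$, and Parseval's identity gives $\sum_S\|v_{t,S}\|^2=1$.

Fix $I$. Let $\|\cdot\|_0$ and $\|\cdot\|_I$ be the $L^2$ norms of vector-valued functions of a uniform and a planted string, respectively. They agree on every polynomial whose monomials all have $|S\cap I|\le k$. Indeed, a product of two such monomials involves at most $2k$ coordinates of $I$, so it has the same mean under both distributions.

Let $L$ delete from a polynomial all monomials with $|S\cap I|\ge k$. Put $a_t=\|(1-L)\psi_t\|_0$, so that $a_0=0$, and define
\[
\xi_t=U_t\Phi_sL\psi_{t-1}-L\psi_t=(1-L)\psi_t-U_t\Phi_s(1-L)\psi_{t-1}.
\]
By the first expression, all monomials of $\xi_t$ have $|S\cap I|\le k$. Since $U_t\Phi_s$ is unitary for each $s$, the second expression gives $\|\xi_t\|_I=\|\xi_t\|_0\le a_t+a_{t-1}$. It also gives, by induction on $t$,
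\[
\|(1-L)\psi_T\|_I\le\sum_{t=1}^T\|\xi_t\|_I\le2\sum_{t=1}^Ta_t-a_T.
\]
If $\Pi$ is the accepting projector, then $\|\Pi L\psi_T\|_I=\|\Pi L\psi_T\|_0$. Hence $\|\Pi\psi_T\|_I$ and $\|\Pi\psi_T\|_0$ differ by at most $2\sum_ta_t$. Their squares, the acceptance probabilities, differ by at most $4\sum_ta_t$.

Finally, average over $I$. The vectors $v_{t,S}$ do not depend on $I$, so
\[
(\E_Ia_t)^2\le\sum_S\|v_{t,S}\|^2\Pr[|S\cap I|\ge k]\le\binom Tkp^k\le(eTp/k)^k.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limits}]
\emph{A small family of patterns.} In each part we will choose a power of two $B\le\eps^{-2}$ that tends to infinity as $\eps\to0$. Put
\[
k=\Big\lfloor\frac{d}{52\log_2(d/\eps)}\Big\rfloor.
\]
For a large enough $K$ we have $k\ge2\log_2(1/\eps)\ge\log_2B$. Let $m$ be the least power of two with $m\ge(kB)^6$. Put $n=mB$, and identify $[n]$ with $\mathbb F_m\times[B]$. Fix maps $\pi:\mathbb F_m\to[B]$ and $\pi':\mathbb F_m\to\{\pm1\}$, each with fibers of equal size.

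A pair of polynomials $G,G'$ over $\mathbb F_m$ of degree less than $2k$ defines a \emph{key} $(I,f)$ by
\[
I=\{(u,\pi(G(u))):u\in\mathbb F_m\},\qquad f_{(u,\pi(G(u)))}=\pi'(G'(u)).
\]
Every key has $|I|=m$. Since $\log_2m\le13\log_2(d/\eps)$, there are at most $m^{4k}\le2^d$ keys.

To plant a string, choose $G,G'$ independently and uniformly, set $s=f$ on $I$, and choose the other coordinates uniformly. The values of each polynomial are $2k$-wise independent, so Lemma~\ref{lem:plant} applies with $p=1/B$. As $e/44<1/16$ and $B\le2^k$,
\begin{equation}\label{eq:adv}
\text{at most } \frac{kB}{44}\text{ queries give advantage at most }\frac{kB}{11}\,4^{-k}\le\frac1{22}.
\end{equation}

\medskip\noindent\emph{Part (a).} Choose $B$ with $1/(32\eps)<B\le1/(16\eps)$, and let $X=[n]\times\{\pm1\}$. For each key, put into $\C_1$ the indicator function of $\{(i,-f_i):i\in I\}$. Let $D_s$ be uniform on $\{(i,s_i):i\in[n]\}$, with every label equal to $0$. A call to its example oracle is simulated by one query to $s$. If $s$ is planted, the labels agree with the concept of the planted key.

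Run a proper $T$-call learner to obtain a key $(I',f')$. Query a uniformly random $i\in I'$, and accept if $s_i=f'_i$. On a planted string, with probability at least $3/4$ the key disagrees with $s$ in at most $\eps n\le m/16$ places. The test then accepts with probability at least $\frac34\cdot\frac{15}{16}>0.7$ overall.

On a uniform string, Hoeffding's inequality and a union bound show that some key agrees with $s$ in more than $0.6m$ places with probability at most $m^{4k}e^{-m/50}$. Since $k\le m^{1/6}$, this is below $0.01$ for small $\eps_0$. The test therefore accepts with probability at most $0.61$. By \eqref{eq:adv}, $T+1>kB/44$, which proves (a).

\medskip\noindent\emph{Part (b): the example oracle.} Choose $B$ with $1/(3200\eps^2)<B\le1/(1600\eps^2)$. Let $X=\{\pm1\}^n$, and write labels as $y\in\{\pm1\}$. For each key, put into $\C_2$ the function $c_{I,f}(x)=\sgn(\sum_{i\in I}f_ix_i)$, where $\sgn0=1$. Define
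\[
g(x)=\frac1{\sqrt n}\sum_is_ix_i,\qquad D_s(x,y)=\frac{(1+yg(x))^4}{2^{n+1}Z},\qquad Z=10-\frac2n.
\]
We have $(1+yg)^2=\sum_{|S|\le2}\nu_S\,s^Sy^{|S|}x^S$, where $\nu_S$ is $2$, $2/\sqrt n$ or $2/n$ for $|S|=0,1,2$, respectively. The functions $y^{|S|}x^S$ are orthonormal and $\sum_S\nu_S^2=Z$, so $D_s$ is a probability distribution.

Its example state is prepared exactly in three steps. Prepare $Z^{-1/2}\sum_S\nu_S\ket S$. Attach the phases $s^S$ with two queries. Then apply a fixed unitary taking $\ket S$ to $2^{-(n+1)/2}\sum_{x,y}y^{|S|}x^S\ket{x,y}$. Each call is thus simulated by two queries.

A hypothesis $h:X\to\{\pm1\}$ has error $(1-\cor_s(h))/2$, where
\[
\cor_s(h)=\E_{D_s}[y\,h(x)]=\frac4Z\,\E_x\big[(g+g^3)h\big]
\]
and $\E_x$ is the uniform average. Suppose an agnostic learner makes at most $kB/176$ calls. We show that the correlation of its output reveals whether $s$ is planted.

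\medskip\noindent\emph{Planted strings.} Write $g=g_I+g'$, where $g_I$ contains the terms with $i\in I$. Then $c_{I,f}=\sgn g_I$, and $g'$ is symmetric and independent of $g_I$. Therefore
\[
\E_x[(g+g^3)c_{I,f}]=\E|g_I|+\E|g_I|^3+3\,\E|g_I|\,\E g'^2\ge\E|g_I|.
\]
Since $\E g_I^2=1/B$ and $\E g_I^4\le3/B^2$, H\"older's inequality gives $\E|g_I|\ge1/\sqrt{3B}$. Thus $\cor_s(c_{I,f})\ge1/(5\sqrt B)\ge8\eps$. With probability at least $3/4$, the learner's output has correlation at least $6\eps$.

\medskip\noindent\emph{Uniform strings.} First fix $h$, and let $\hat h(S)=\E_x[h(x)x^S]$. Expanding $g+g^3$ gives
\[
\cor_s(h)=\frac4Z\Big(\frac{4-2/n}{\sqrt n}\sum_{|S|=1}\hat h(S)s^S+\frac6{n^{3/2}}\sum_{|S|=3}\hat h(S)s^S\Big).
\]
This polynomial in $s$ has degree at most $3$ and, by Parseval's identity, $L^2$ norm at most $2/\sqrt n$. For $t\ge(2e)^{3/2}$, such a polynomial exceeds $t$ times its norm with probability at most $\exp(-\frac3{2e}t^{2/3})$ \cite[Theorem 9.23]{odonnell}. Take $t=\eps\sqrt n$, so that $t^2\ge(kB)^6/3200$. Then
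\[
\Pr_s[\cor_s(h)>2\eps]\le e^{-(kB)^2/30}.
\]

We pass from a fixed $h$ to the learner's output by the dimension argument of \cite{fggs}. The final state is a combination of at most $\Lambda=(n+1)^{kB}$ monomials in $s$. Let $q_h(s)$ be the probability of output $h$. The Cauchy--Schwarz inequality and Parseval's identity give $q_h(s)\le\Lambda\,\E_{s'}q_h(s')$ for every $s$. Summing over $h$, the output has correlation above $2\eps$ with probability at most $\Lambda e^{-(kB)^2/30}$. Since $n\le2(kB)^7$, this is below $0.01$ for small $\eps_0$.

\medskip\noindent\emph{The test.} Run the learner. By amplitude estimation \cite{bhmt}, a further $O(1/\eps)$ calls estimate the correlation of its output to within $\eps$ with probability at least $0.99$. Accept if the estimate is at least $4\eps$. The test accepts planted strings with probability at least $0.74$ and uniform strings with probability at most $0.02$. For small $\eps_0$ it makes at most $kB/88+O(1/\eps)\le kB/44$ queries, contradicting \eqref{eq:adv}. So more than $kB/176$ calls are needed, which proves (b).
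\end{proof}

\section{Applications}
We return to search without a known verifier, and formalize the task proposed in \cite{hasan}. In \emph{inductive search}, an algorithm first trains using $Q$. It then loses access to $Q$ and receives an unlabelled database of $N$ independent draws from $D$, which it may look up in superposition. It must output the index of an entry with $c=1$, or report correctly that there is none. For every $c$ and $D$, it must succeed with probability at least $24/25$ over the database and its own randomness.

\begin{theorem}\label{thm:search}
Let $\C$ be any class of VC dimension $d\ge2$, and let $N\ge2$. Inductive search can be solved with $O(d\sqrt N)$ training calls and $O(\sqrt N)$ lookups, using a Grover oracle that is a majority of nine members of $\C$. Each of the two bounds is optimal, however large the other is allowed to be. Training from classical examples requires $\Omega(dN)$ of them.
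\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm:upper}(b) with $\eps=1/(100N)$ and $\delta=1/100$, and let $H$ be the vote of nine random members of the list. By a union bound, $H$ agrees with $c$ on all $N$ entries with probability at least $0.98$. Two lookups implement the phase oracle that marks the entries with $H=1$. Grover's search for an unknown number of hits \cite{bbht} finds a marked entry, or reports that none exists, with $O(\sqrt N)$ lookups and error at most $0.01$.

For the training bound, use \eqref{eq:hard} with $r=d-1$, uniform $z$, and $\sin^2\theta=1/N$. With probability $(1-1/N)^{N-1}\ge1/e$, exactly one entry differs from $x_0$. Given this event, that entry is a uniformly random $x_i$ at a uniformly random position, and there is a hit exactly when $z_i=1$. Running the search phase on such a database is thus a measurement of the trained state that guesses $z_i$ with average error at most $e/25<1/8$. Lemma~\ref{lem:adversary} gives $\Omega(d\sqrt N)$ calls.

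With $T$ classical examples, $x_i$ is seen with probability at most $T/(Nr)$. The average error is then at least $\frac12(1-T/(Nr))$, which forces $T\ge3Nr/4$.

For the lookup bound, fix $r=1$ and $z=1$, so that the training oracle is known. The database has no hit with probability at least $1/4$, and exactly one with probability at least $1/e$. The algorithm therefore distinguishes no hit from one uniformly placed hit, with errors at most $4/25$ and $e/25$. This requires $\Omega(\sqrt N)$ lookups \cite{bbbv}.
\end{proof}

Using the learner of \cite{ssg} in the same way gives $O(d\sqrt N\log^9N)$ training calls. Our upper bound needs only that each entry has marginal distribution $D$, so the entries may be correlated.

\section{Conclusion}
The IGO-C learns a Grover oracle with $\Theta((d+\log(1/\delta))/\sqrt\eps)$ calls, which closes the gap left in \cite{ssg}. In inductive search, the speed-up in $N$ is then exactly quadratic for training as well as for searching. For worst-case classes with $d\ge K\log_2^2(1/\eps)$, the training advantage shrinks to at most a logarithmic factor if the committee is replaced by a single member of the class, or if the data are agnostic.

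These results count oracle calls. The training speed-up requires inverse access to the example source, which is stronger than the classical examples used in \cite{hasan}. Finding a fit may also be computationally hard, and we make no claim that gradient descent on a particular variational circuit finds one. Future work could decide whether three voters achieve the optimal rate, remove the logarithm from Theorem~\ref{thm:limits}, and determine the proper and agnostic rates for fixed $d$.

\section{References}
\begingroup
\renewcommand{\section}[2]{}
\endgroup

\end{document}
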